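# Bergman projections on quotients by finite reflection groups: all dimensions and $C^2$ boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset U(n)$ be a finite reflection group and $E$ a bounded $G$-invariant domain. Suppose that $E$ is strongly pseudoconvex with $C^2$ boundary, or smooth and convex of finite type, or smooth and pseudoconvex of finite type in $\mathbb C^2$. We prove that the Bergman projection of $E/G$ is bounded on $L^p$ exactly when $1<p<\infty$. We also prove pointwise bounds for the Bergman kernel of $E/G$ and, in the smooth cases, the weak type $(1,1)$ inequality. The $L^p$ result for arbitrary $G$ was previously known for the unit ball of $\mathbb C^2$.

## 1. Introduction

Let $n\ge2$ and let $G\subset U(n)$ be a finite group generated by reflections. Let $\pi:\mathbb C^n\to\mathbb C^n$ be an orbit map: its components are algebraically independent homogeneous generators of the invariant polynomials. The Jacobian $J=\det\pi'$ is a product of linear forms whose kernels are the reflecting hyperplanes [LT, Theorem 9.8].

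If $E$ is a bounded $G$-invariant domain, then $D=\pi(E)$ is a bounded domain, in general with singular boundary. The map $\pi:E\to D$ is proper and its fibres are the orbits [DM]. Write $K$ and $K_D$ for the Bergman kernels of $E$ and $D$. Write $P_D$ for the Bergman projection of $D$ and $P_D^+$ for the operator with kernel $|K_D|$. Bell's formula [Be] reads
$$
K_G(z,w):=\frac1{|G|}\sum_{g\in G}K(z,gw)\overline{\det g}=\frac1{|G|}J(z)K_D(\pi z,\pi w)\overline{J(w)}. \tag{1}
$$
Boundedness of $P_D$ on $L^p(D)$ is equivalent to boundedness on $L^p(E)$ of the operator with kernel
$$K_{G,p}(z,w)=|J(z)|^{2/p-1}K_G(z,w)|J(w)|^{1-2/p}.$$

### Previous results

Building on [BCEM], Dall'Ara and Monguzzi [DM] posed the problem of finding the $p$ for which $P_D$ is bounded when $E$ is a nice domain. Their main theorem, for $n=2$, bounds $|K_{G,p}|$ by translates of $|K_{G_1,p}|+|K_{G_2,p}|+1$, where $G_1,G_2$ are normal reflection subgroups. It assumes, among other things, that $K$ continues analytically off the boundary diagonal and that the reflecting hyperplanes split suitably. They deduced boundedness for $1<p<\infty$ when $E$ is the ball $B_2\subset\mathbb C^2$ and $G=G(2^k,2^k,2)$.

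The best later result known to me is due to Chakrabarti and Monguzzi [CM]. For $E=B_2$ and every $G\subset U(2)$ they prove
$$|K_{G,p}(z,w)|\le C\sum_g|K(gz,w)|,$$
and hence boundedness for $1<p<\infty$. Their proof uses the fact that distinct reflecting lines meet only at $0$, and they leave $n\geq3$ open.

Some hypothesis on $E$ is needed. For the polydisc modulo the symmetric group, the range is $\frac{2n}{n+1}<p<\frac{2n}{n-1}$ [HW].

### New results

We consider two classes of bounded domains.

* **Class I:** strongly pseudoconvex domains with $C^2$ boundary.
* **Class II:** domains with $C^\infty$ boundary that are strongly pseudoconvex, or convex of finite type, or pseudoconvex of finite type in $\mathbb C^2$.

**Theorem A.** *Let $G\subset U(n)$ be any finite reflection group, and let $E$ be a $G$-invariant domain of class I or II.*

1. *$P_D^+$, and hence $P_D$, is bounded on $L^p(D)$ for all $1<p<\infty$.*
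2. *In class II, $P_D^+$ and $P_D$ are of weak type $(1,1)$.*
3. *$P_D$ is unbounded on $L^1(D)$ and on $L^\infty(D)$.*

For the ball, part 1 is new for $n\ge3$ and part 2 is new already for $n=2$. For the trivial group, part 1 is due to [PS, NRSW, M3] in class II and to Lanzani and Stein [LS] in class I.

Put $d\mu=|J|^2dV$ and $\delta(z)=\operatorname{dist}(z,bE)$. Section 2 recalls the nonisotropic gauge $t(z,w)$ of $E$ and its tents $T(z,r)$. On the ball, $t\approx|1-\langle z,w\rangle|$. Set
$$
\mathcal V(z,w)=\mu\big(T(z,t(z,w))\big),\qquad S_\varepsilon(z,w)=\frac1{\mathcal V(z,w)}\Big(\frac{t(z,w)^2}{\delta(z)\delta(w)}\Big)^{\varepsilon}.
$$

**Theorem B.** *In the setting of Theorem A,*
$$|K_D(\pi z,\pi w)|\le C_\varepsilon\sum_{g\in G}S_\varepsilon(z,gw)\qquad(z,w\in E).\tag{2}$$
*This holds for every $\varepsilon>0$ in class I, and for $\varepsilon=0$ in class II. If $E$ is smooth and strongly pseudoconvex, then, uniformly in $1\le p\le\infty$,*
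$$|K_{G,p}(z,w)|\le C\sum_{g\in G}\big(|K(gz,w)|+1\big).\tag{3}$$

Estimate (3) is the estimate of [DM] with both subgroups replaced by the trivial group. It holds in every dimension, with no analyticity or splitting hypothesis. On the ball the term $1$ can be dropped, so (3) also contains the estimate of [CM].

Class I is handled through a weighted theorem in which no group appears. Let $J=\ell_1\cdots\ell_m$ be a product of nonzero linear forms, with repetitions allowed. Call $J$ *transversal* to $bE$ if for each $\zeta\in bE$ there is a vector $\nu$, not complex tangent to $bE$ at $\zeta$, such that $\ell_j(\nu)=0$ whenever $\ell_j(\zeta)=0$.

The Jacobian of an orbit map is transversal. Indeed, a reflection in $G$ that fixes $\zeta$ is an isometry preserving $E$, so it fixes the inner normal at $\zeta$.

**Theorem C.** *Let $E$ be of class I and let $J$ be transversal to $bE$. Let $P_\mu$ be the orthogonal projection of $L^2(E,\mu)$ onto its holomorphic subspace. Then $P_\mu$ is bounded on $L^p(v\,d\mu)$ for every $1<p<\infty$ and every Muckenhoupt weight $v\in A_p(E,d,\mu)$, where $d$ is defined in (4). The bound depends on $v$ only through its $A_p$ constant.*

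### Methods

In class II we make the divisibility (1), already exploited in [DM], quantitative at every scale. In class I the derivative estimates needed for this are unavailable. Instead we prove a sharp maximal function estimate by blow-up and a Liouville theorem. This scheme is borrowed from elliptic regularity theory [Si, CP]. It does not use [LS].

## 2. Geometry

Implicit constants depend on $E$, $J$, $G$ and fixed exponents. We write $|S|$ for Lebesgue measure and $\langle f\rangle_S=\mu(S)^{-1}\int_Sf\,d\mu$. Throughout, $J=\ell_1\cdots\ell_m$ is transversal to $bE$.

### 2.1 Cells

A *cell* with centre $z$ is a set $\Delta=\Psi(\mathbb D^n)$, where $\Psi$ is a polynomial automorphism of $\mathbb C^n$ with $\Psi(0)=z$ and degree bounded in terms of $E$. Put $\frac12\Delta=\Psi(\frac12\mathbb D^n)$. The following inequalities are of the classical Remez and Ehrenpreis–Malgrange types.

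**Lemma 1.** *Let $\Delta$ be a cell and $F$ a polynomial of degree at most $2m$.*

*(a) If $S\subset\Delta$ and $|S|\ge\theta|\Delta|$ with $\theta>0$, then $\int_S|F|^2\ge c_\theta|\Delta|\sup_\Delta|F|^2$.*

*(b) If $h$ is holomorphic on $\Delta$, then $\sup_\Delta|F|\cdot\sup_{\frac12\Delta}|h|\lesssim|\Delta|^{-1}\int_\Delta|Fh|$. In particular, taking $F=J^2$ gives $\sup_{\frac12\Delta}|h|\lesssim\langle|h|\rangle_\Delta$.*

*Proof.* The Jacobian of $\Psi$ is constant. We may therefore assume that $\Delta=\mathbb D^n$, that $F$ has bounded degree, and that $\sup_\Delta|F|=1$.

Such polynomials form a compact set, and each has a null zero set. Hence there is $\epsilon>0$ with $|\Delta\cap\{|F|<\epsilon\}|\le\theta|\Delta|/2$ for all of them. This gives (a).

Fix $x\in\frac12\Delta$. By (a) there is a unit vector $e$ such that $F_1(\lambda)=F(x+\lambda e)$ satisfies $\max_{|\lambda|\le1/4}|F_1|\gtrsim1$. The number of roots of $F_1$ is bounded, so some circle $|\lambda|=s\le1/4$ has distance $\gtrsim1$ from all of them. Comparing linear factors shows that $|F_1|\gtrsim1$ on this circle. The maximum principle and the mean value inequality give
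$$|h(x)|\lesssim\sup_{\frac34\mathbb D^n}|Fh|\lesssim\int_\Delta|Fh|.\qquad\blacksquare$$

### 2.2 Patches

Given $\zeta\in bE$, multiply the vector $\nu$ by a scalar so that it points into $E$. There are a neighbourhood $\Omega$ of $\zeta$ and $s_0>0$ such that
$$x+s\nu\in E,\qquad \delta(x+s\nu)\approx\delta(x)+s\qquad(x\in E\cap\Omega,\ 0\le s\le s_0).$$
Shrink $\Omega$ so that the forms not vanishing at $\zeta$ are bounded away from zero on it. We fix a finite cover of $bE$ by such *patches*.

### 2.3 The gauge

Each domain of class I or II carries a symmetric Borel function $t$ on $E\times E$ and a constant $C_0\geq1$ with the properties below. Here
$$T(z,r)=\{w\in E:t(z,w)\le C_0r\},\qquad r\ge\delta(z).$$

* **(G1)** $\delta(z)\le t(z,w)\lesssim\delta(z)+|z-w|$, and $t(z,w)\lesssim t(z,x)+t(x,w)$.
* **(G2)** $|T(z,2r)|\lesssim|T(z,r)|$, and $T(z,r)$ lies in a cell of comparable volume.
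* **(G3)** Each $z$ is the centre of a cell $W_z\subset T(z,\delta(z))$ of comparable volume, on which $\delta\approx\delta(z)$.
* **(G4)** If $E$ is $G$-invariant, then $t(gz,gw)\approx t(z,w)$ for $g\in G$.

In class II one also has

* **(K)** $|\partial_z^\alpha\bar\partial_w^\beta K(z,w)|\le C_{\alpha\beta}\,r^{-|\alpha|-|\beta|}\,|T(z,r)|^{-1}$, where $r=t(z,w)$.

These are standard facts. We recall how they arise.

*Strongly pseudoconvex domains.* Write $E=\{\rho<0\}$, where the defining function $\rho\in C^2(\mathbb C^n)$ is strictly plurisubharmonic near $bE$ and constant outside a compact set. If $G$ acts, average $\rho$ over $G$. With $\partial\rho(z)v=\sum\rho_j(z)v_j$, put
$$d(z,w)=|\partial\rho(z)(w-z)|+|\partial\rho(w)(w-z)|+|w-z|^2.\tag{4}$$
Since $\partial\rho$ is Lipschitz, $d$ is a quasi-metric and $|\rho(z)-\rho(w)|\lesssim d(z,w)$.

Let $\Delta(z,r)$ be the polydisc centred at $z$ with radii
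$$\sqrt r,\ \dots,\ \sqrt r,\ \min(\sqrt r,r/|\partial\rho(z)|),$$
in unitary coordinates whose last axis contains the gradient of $\rho$ at $z$. Then
$$\Delta(z,cr)\subset\{d(z,\cdot)<r\}\subset\Delta(z,Cr).$$

For $z\in E$ and $r\le1$, moving inward gives a point $z^*\in E$ with $d(z,z^*)\lesssim r$ and $\delta(z^*)\gtrsim r$. Thus $\Delta(z^*,cr)\subset E$. It follows that the ball $B(z,r)=\{w\in E:d(z,w)<r\}$ has volume $\approx|\Delta(z,r)|$. Hence (G1)–(G4) hold with
$$t(z,w)=\delta(z)+\delta(w)+d(z,w),\qquad W_z=\Delta(z,c\delta(z)).$$
By Lemma 1(a), $\mu$ is doubling on all the balls $B(z,r)$. So $(E,d,\mu)$ is a space of homogeneous type.

For smooth $E$, the expansion of the Bergman kernel [Fe, BS] gives (K), and also
$$|T(z,t(z,w))|^{-1}\approx t(z,w)^{-n-1}\lesssim|K(z,w)|+1.\tag{5}$$

*The finite type cases.* We use the polydiscs and kernel estimates of [M1, NRSW] in $\mathbb C^2$ and of [M2] for convex domains. See [M3] and [HWW, §2] for a unified account, and [NPT] for the choice of bases in the convex case.

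For $z$ near $bE$ and small $r$, these works provide polydiscs $\Delta(z,r)$ centred at $z$, with all radii $\gtrsim r$. The coordinates are affine, or polynomial shears of bounded degree, and have uniformly bounded derivatives. So the polydiscs are cells. They are doubling and engulfing, and a defining function varies by $O(r)$ on $\Delta(z,r)$. The quasi-distance $d(z,w)=\inf\{r:w\in\Delta(z,r)\}$ is independent, up to constants, of the choice of unitary coordinates and defining function.

Put $t=\delta(z)+\delta(w)+d(z,w)+d(w,z)$ near the boundary diagonal, and let $t$ be a large constant elsewhere. Then (G1)–(G4) follow as above, with small Euclidean polydiscs as $W_z$ away from $bE$.

The cited kernel estimates bound $K$ by $|\Delta(z,t)|^{-1}$, and each derivative costs the reciprocal of the corresponding radius. This gives (K) near the boundary diagonal. Away from it, $K$ is smooth up to the boundary [Bo].

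### 2.4 Consequences

Put $J^*(z,r)=\sup_{T(z,r)}|J|$. Lemma 1(a), (G2) and (G3) give
$$
\begin{gathered}
\mu(T(z,r))\approx J^*(z,r)^2|T(z,r)|,\qquad J^*(z,2r)\lesssim J^*(z,r),\\
\sup_{W_z}|J|\approx J^*(z,\delta(z)),\qquad \mu(W_z)\approx\mu(T(z,\delta(z))).
\end{gathered}\tag{6}
$$
If $t(z,w)\le r$, then $T(z,r)\subset T(w,Cr)$, and vice versa. Hence $J^*(z,r)\approx J^*(w,r)$ and $|T(z,r)|\approx|T(w,r)|$. In particular $\mathcal V(z,w)\approx\mathcal V(w,z)$.

Both $z$ and $w$ lie in $T(z,t(z,w))$. So (6) gives, uniformly in $1\le p\le\infty$,
$$\frac{|J(z)|^{2/p}|J(w)|^{2-2/p}}{\mathcal V(z,w)}\lesssim\frac1{|T(z,t(z,w))|}.\tag{7}$$

## 3. Proof of Theorem B in class II

Let $\Gamma(z)=\{x\in E:t(z,x)\le C_1\delta(x)\}$, where $C_1$ is a large fixed constant. By (6), fix an integer $b$ such that $J^*(x,2r)\le2^bJ^*(x,r)$ for all $x$ and $r\ge\delta(x)$.

**Lemma 2 (division at scale $r$).** *Let $z\in E$ and $\delta(z)\le r\le\sup t$. Suppose that $h$ is holomorphic on $E$ and that*
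$$|\partial^\alpha(Jh)|\le Ar^{-|\alpha|}\quad\text{on }\Gamma(z),\qquad|\alpha|\le b+1.$$
*Then $|h(z)|\lesssim A/J^*(z,r)$.*

*Proof.* If $z$ lies in no patch, then $r\approx\delta(z)$. The claim then follows from (6) and Lemma 1(b) on $W_z\subset\Gamma(z)$.

Otherwise let $\zeta,\nu,s_0$ belong to a patch containing $z$. Write $J=J_1J_2$, where $J_1$ is the product of the forms vanishing at $\zeta$. Then $\partial_\nu J_1=0$ and $|J_2(z)|\gtrsim1$, and $|J|\lesssim|J_1|$ on $E$. With $\tilde h=J_2h$ we have
$$J_1\,\partial_\nu^j\tilde h=\partial_\nu^j(Jh).$$

Let $z_s=z+s\nu$ for $0<s\le s_1:=s_0r/\sup t$. We have $t(z,z_s)\lesssim\delta(z)+s\approx\delta(z_s)$. Thus $W_{z_s}\subset\Gamma(z)$ if $C_1$ is large. Also $T(z,r)\subset T(z_s,Cr)$, so (6) gives
$$J^*(z,r)\lesssim(r/s)^b\sup_{W_{z_s}}|J_1|.$$
Lemma 1(b) on $W_{z_s}$, with $F=J_1$, now yields
$$|\partial_\nu^j\tilde h(z_s)|\lesssim\frac{Ar^{-j}(r/s)^b}{J^*(z,r)},\qquad 0\le j\le b+1.$$
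By Taylor's formula,
$$\tilde h(z)=\sum_{j=0}^b\frac{(-s_1)^j}{j!}\partial_\nu^j\tilde h(z_{s_1})+\frac{(-1)^{b+1}}{b!}\int_0^{s_1}s^b\,\partial_\nu^{b+1}\tilde h(z_s)\,ds.$$
Since $s_1\approx r$, every term is $O(A/J^*(z,r))$. ∎

Put $H(z,w)=K_D(\pi z,\pi w)$. Fix $z,w$ and let $r=\min_gt(z,gw)$. Both sides of (2) are $G$-invariant in $w$, so we may assume $r=t(z,w)$.

Let $x\in\Gamma(z)$, $y\in\Gamma(w)$ and $g\in G$. Put $R=t(x,gy)$, so that $R\ge\max(\delta(x),\delta(y))$. By (G1) and (G4),
$$r\le t(z,gw)\lesssim t(z,x)+R+t(y,w)\lesssim R.$$
Also $T(z,r)\subset T(x,CR)$. Therefore (1) and (K) give
$$\big|\partial_x^\alpha\bar\partial_y^\beta\big(J(x)H(x,y)\overline{J(y)}\big)\big|\lesssim\frac{r^{-|\alpha|-|\beta|}}{|T(z,r)|},\qquad|\alpha|,|\beta|\le b+1.$$
Apply Lemma 2 in $x$, with $y$ and $\beta$ fixed. This gives
$$\big|\bar\partial_y^\beta\big(H(z,y)\overline{J(y)}\big)\big|\lesssim\frac{r^{-|\beta|}}{J^*(z,r)|T(z,r)|},\qquad y\in\Gamma(w).$$
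Now apply Lemma 2 at $w$ to $\overline{H(z,\cdot)}$:
$$|H(z,w)|\lesssim\frac1{J^*(z,r)J^*(w,r)|T(z,r)|}\approx\frac1{\mathcal V(z,w)}.$$
This proves (2) with $\varepsilon=0$. Since $|J(gw)|=|J(w)|$ and $|K(z,gw)|=|K(g^{-1}z,w)|$, estimate (3) follows from (1), (7) and (5). ∎

## 4. Proof of Theorem C

### 4.1 A Liouville theorem

For $y=(y',y_n)\in\mathbb C^{n-1}\times\mathbb C$ put $\|y\|=|y'|^2+|y_n|$.

**Lemma 3.** *Let $U_0=\{\operatorname{Re}y_n>|y'|^2\}$, and let $J_0(y')$ be a nonzero homogeneous polynomial of degree $m_0$. Let $h$ be holomorphic on $U_0$, with*
$$\int_{U_0\cap\{\|y\|<R\}}|h||J_0|^2\,dV\le CR^{n+1+m_0}\qquad(R\ge1).$$
*Suppose that for each multi-index $\alpha$ there is an integer $N\ge n+2+m_0+|\alpha|$ such that*
$$\int_{U_0}h\;\overline{y'^\alpha(a+y_n)^{-N}}\,|J_0|^2\,dV=0\qquad\text{for all }a>0.$$
*Then $h$ is constant.*

*Proof.* The integrals converge absolutely, because $|a+y_n|\gtrsim1+\|y\|$ on $U_0$.

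Let $h_j(y',y_n)$ be the term of degree $j$ in the Taylor expansion of $h$ in $y'$. Its coefficients are holomorphic on $\mathbb H=\{\operatorname{Re}\lambda>0\}$. For $|\alpha|=j$ put $\beta=n-1+m_0+j$ and
$$\phi_\alpha(\lambda)=\int_{|\xi|<1}h_j(\xi,\lambda)\,\bar\xi^\alpha|J_0(\xi)|^2\,dV(\xi).$$
The weight $|J_0|^2$ is homogeneous and invariant under $y'\mapsto e^{i\theta}y'$. Hence, for almost every $\lambda\in\mathbb H$,
$$\int_{|y'|^2<\operatorname{Re}\lambda}h(y',\lambda)\,\overline{y'^\alpha}\,|J_0|^2\,dV(y')=(\operatorname{Re}\lambda)^\beta\phi_\alpha(\lambda).$$
Write $dA_\beta=(\operatorname{Re}\lambda)^\beta dA$. The hypotheses imply
$$\int_{\mathbb H\cap\{|\lambda|<R\}}|\phi_\alpha|\,dA_\beta\lesssim R^{\beta+2-j/2},\qquad\int_{\mathbb H}\frac{\phi_\alpha(\lambda)}{(a+\bar\lambda)^N}\,dA_\beta=0.\tag{8}$$

For holomorphic $\phi\in L^1(dA_\beta)$, differentiating the weighted Bergman reproducing formula gives
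$$\phi^{(l)}(a)=c_{\beta,l}\int_{\mathbb H}\frac{\phi(\lambda)}{(a+\bar\lambda)^{\beta+2+l}}\,dA_\beta.$$
Take $l=N-\beta-2\ge1$ and $\phi=\phi_\alpha(\lambda)(1+\epsilon\lambda)^{-\beta-3}$, and let $\epsilon\downarrow0$. By dominated convergence and (8), $\phi_\alpha^{(l)}(a)=0$ for all $a>0$. So $\phi_\alpha$ is a polynomial.

For a nonzero polynomial of degree $e$, the first integral in (8) grows like $R^{\beta+2+e}$. Thus $\phi_0$ is constant and $\phi_\alpha=0$ for $\alpha\ne0$. Hence $h_0$ is constant. For $j\geq1$, the polynomial $h_j(\cdot,\lambda)$ is orthogonal to itself in $L^2(\{|\xi|<1\},|J_0|^2dV)$, so it vanishes. ∎

### 4.2 A sharp function estimate

Let $M$ be the uncentred maximal operator of $(E,d,\mu)$. Put
$$M_qu=(M|u|^q)^{1/q},\qquad u^\#(w)=\sup_{B\ni w}\big\langle|u-\langle u\rangle_B|\big\rangle_B.$$
By Lemma 1(b), the holomorphic functions form a closed subspace of $L^2(\mu)$ with bounded point evaluations.

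**Proposition 4.** *For every $q>1$ and $\eta>0$ there is $C_{q,\eta}$ such that, for all $f\in L^2(\mu)$ and $u=P_\mu f$,*
$$u^\#\le\eta\,M_qu+C_{q,\eta}\big(Mf+\langle|u|\rangle_E\big)\quad\text{on }E.$$

*Proof.* Suppose not. After normalising, we obtain functions $f_k$ and $u_k=P_\mu f_k$, balls $B_k=B(z_k,r_k)$ and points $w_k\in B_k$ with
$$
\begin{gathered}
\big\langle|u_k-\langle u_k\rangle_{B_k}|\big\rangle_{B_k}=1,\qquad M_qu_k(w_k)\le1/\eta,\\
Mf_k(w_k)\to0,\qquad\|u_k\|_{L^1(\mu)}\to0.
\end{gathered}\tag{9}
$$
In particular $\|f_k\|_{L^1(\mu)}\to0$. Also $\mu(B_k)\le2\|u_k\|_{L^1(\mu)}$, so $r_k\to0$. We pass to subsequences freely, and constants may depend on $\eta$.

**Step 1: the balls are near the boundary.** Suppose that $r_k/\delta(z_k)\to0$. By Lemma 1(b) and (9), $|u_k|\lesssim1$ on $\frac12W_{z_k}$. When $W_{z_k}$ is rescaled to $\mathbb D^n$, the balls $B_k$ shrink to the origin. By the Cauchy estimates, the oscillation of $u_k$ on $B_k$ tends to $0$. This contradicts (9).

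So we may assume that $\delta(z_k)\lesssim r_k$ and $z_k\to\zeta\in bE$. Let $\nu$ be the vector given by transversality at $\zeta$, normalised by $2\partial\rho(\zeta)\nu=-1$.

**Step 2: choice of centres.** We may assume that $|\ell_j(z_k)|/\sqrt{r_k}$ is bounded for $j$ in a set $\Sigma$ and tends to infinity for $j\notin\Sigma$. Let $X=\bigcap_{j\in\Sigma}\ker\ell_j$. The forms with $j\in\Sigma$ vanish at $\zeta$, so $\nu\in X$.

Choose $e_k=O(\sqrt{r_k})$ with $z_k+e_k\in X$. Subtracting a multiple of $\nu$, we can also arrange $\partial\rho(z_k)e_k=0$. Then $\rho(z_k+e_k)=O(r_k)$. Hence there is a real $s_k=O(r_k)$ such that
$$\zeta_k:=z_k+e_k+s_k\nu\in bE\cap X.$$
We have $d(z_k,\zeta_k)\lesssim r_k$, and still $|\ell_j(\zeta_k)|/\sqrt{r_k}\to\infty$ for $j\notin\Sigma$.

**Step 3: blow-up.** Let $A_k:\mathbb C^{n-1}\to\ker\partial\rho(\zeta_k)$ be a linear isometry for the Levi form of $\rho$ at $\zeta_k$. We may assume $A_k\to A$. The map $x\mapsto Ax'+x_n\nu$ is invertible. Put
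$$\Lambda_k(x)=\zeta_k+\sqrt{r_k}\,A_kx'+r_kx_n\nu,$$
and let $E_k=\Lambda_k^{-1}E$ and $E_k(R)=E_k\cap\{\|x\|<R\}$. For $x\in E_k$ we have $r_k|x_n|\lesssim1$, and therefore
$$d(\zeta_k,\Lambda_kx)\approx r_k\|x\|.\tag{10}$$

Consider the Levi polynomial
$$L_k(z)=-2\partial\rho(\zeta_k)(z-\zeta_k)-\sum_{i,j}\rho_{ij}(\zeta_k)(z-\zeta_k)_i(z-\zeta_k)_j.$$
Since $\rho\in C^2$, there is a holomorphic quadratic form $\Theta$ such that, locally uniformly,
$$\frac{L_k(\Lambda_kx)}{r_k}\to x_n-\Theta(x'),\qquad\frac{\rho(\Lambda_kx)}{r_k}\to|x'|^2-\operatorname{Re}\big(x_n-\Theta(x')\big).$$
Let $U$ be the set where the last limit is negative. Then $1_{E_k}\to1_U$ almost everywhere, and each compact subset of $U$ lies in $E_k$ for large $k$.

The pull-back of $\mu$ by $\Lambda_k$ is $b_k\mu_k$, where $b_k\gtrsim r_k^{n+1+m}$ is a constant, $d\mu_k=|J_k|^2dV$, and
$$J_k(x)=\prod_{j\in\Sigma}\ell_j(A_kx')\prod_{j\notin\Sigma}\frac{\ell_j(\Lambda_kx)}{\ell_j(\zeta_k)}.$$
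On $E_k$ we have $|J_k|^2\lesssim(1+\|x\|)^m$. Moreover, locally uniformly,
$$J_k\to J_0(x'):=\prod_{j\in\Sigma}\ell_j(Ax').$$
The polynomial $J_0$ is homogeneous of degree $m_0=|\Sigma|$. It is nonzero because $\ell_j\neq0$ and $\ell_j(\nu)=0$ for $j\in\Sigma$.

Put $h_k=u_k\circ\Lambda_k$. By (10), for $R\ge1$ there is a ball containing $w_k$ that lies between $\Lambda_kE_k(R)$ and $\Lambda_kE_k(CR)$. So (9) gives, uniformly in $R\ge1$,
$$
\begin{aligned}
\int_{E_k(R)}\big(|h_k|+|h_k|^q\big)\,d\mu_k&\lesssim\mu_k(E_k(CR))\lesssim R^{n+1+m},\\
\int_{E_k(R)}|f_k\circ\Lambda_k|\,d\mu_k&\le o(1)\,R^{n+1+m}.
\end{aligned}\tag{11}
$$
By Lemma 1(b) with $F=J_k^2$, the $h_k$ are locally uniformly bounded on $U$. So we may assume that $h_k\to h$ locally uniformly on $U$, with $h$ holomorphic.

By (11), the functions $1_{E_k}h_k|J_k|^2$ are bounded in $L^q(dV)$ on bounded sets. Since $q>1$, Vitali's theorem gives
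$$1_{E_k}h_k|J_k|^2\to1_Uh|J_0|^2\quad\text{in }L^1_{\rm loc}(\mathbb C^n).\tag{12}$$
Passing to the limit in the first inequality of (11), we get
$$\int_{U\cap\{\|x\|<R\}}|h||J_0|^2\lesssim\int_{\|x\|<CR}|J_0|^2\lesssim R^{n+1+m_0}\qquad(R\geq 1).\tag{13}$$

**Step 4: orthogonality passes to the limit.** Fix $\alpha$ and $a>0$, and let $N=n+2+m+|\alpha|$. Put
$$\psi_k(z)=\big((\Lambda_k^{-1}z)'\big)^\alpha\big(a+L_k(z)/r_k\big)^{-N}.$$
By strict plurisubharmonicity there are $c,\epsilon>0$, independent of $k$, such that
$$\operatorname{Re}L_k(z)\ge-\rho(z)+c|z-\zeta_k|^2\qquad(|z-\zeta_k|\le2\epsilon).\tag{14}$$
Let $\chi_k=\chi(\cdot-\zeta_k)$, where $\chi$ is smooth, equals $1$ on $\{|z|\le\epsilon\}$, and is supported in $\{|z|<2\epsilon\}$.

On $E\cap\operatorname{supp}\chi_k$, inequality (14) and the definition of $L_k$ give $\operatorname{Re}L_k\ge0$ and $|L_k|\gtrsim d(\zeta_k,\cdot)$. By (10),
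$$|(\chi_k\psi_k)(\Lambda_kx)|\lesssim(1+\|x\|)^{-(n+2+m)}\qquad(x\in E_k).\tag{15}$$

We now correct $\chi_k\psi_k$ to a holomorphic function. Fix $0<\epsilon'<c\epsilon^2/2$ so small that $E'=\{\rho<\epsilon'\}$ is bounded and pseudoconvex. By (14), $\operatorname{Re}L_k\ge c\epsilon^2/2$ on $E'\cap\operatorname{supp}\bar\partial\chi_k$. Hence $\psi_k\bar\partial\chi_k$, extended by zero, is a smooth $\bar\partial$-closed form on $E'$ of size $O(r_k^{n+2+m})$.

Hörmander's theorem [Hö] solves $\bar\partial\omega_k=\psi_k\bar\partial\chi_k$ on $E'$ with $\|\omega_k\|_{L^2(E')}\lesssim r_k^{n+2+m}$. The interior estimate for $\bar\partial$ then gives
$$\sup_E|\omega_k|\lesssim\|\omega_k\|_{L^2(E')}+\sup_{E'}|\bar\partial\omega_k|\lesssim r_k^{n+2+m}\lesssim r_kb_k.$$
The function $\chi_k\psi_k-\omega_k$ is bounded and holomorphic on $E$, so it is orthogonal to $u_k-f_k$. Therefore
$$\int_{E_k}(h_k-f_k\circ\Lambda_k)\,\overline{(\chi_k\psi_k)\circ\Lambda_k}\,d\mu_k=\frac1{b_k}\int_E(u_k-f_k)\,\overline{\omega_k}\,d\mu\to0.$$

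Sum (11) and (15) over dyadic shells. The contribution of $f_k$ to the left side tends to $0$. The contribution of $h_k$ on $\{\|x\|\ge R\}$ is $O(1/R)$, uniformly in $k$. With (12), this yields
$$\int_Uh\;\overline{x'^\alpha\big(a+x_n-\Theta(x')\big)^{-N}}\,|J_0|^2\,dV=0.\tag{16}$$

**Step 5: conclusion.** The map $y=(x',x_n-\Theta(x'))$ sends $U$ onto $U_0$. It preserves volume and $J_0$, and $\|y\|\approx\|x\|$. By (13), (16) and Lemma 3, $h$ is constant.

We have $\Lambda_k^{-1}B_k\subset E_k(C)$. By doubling, $\mu_k(\Lambda_k^{-1}B_k)\gtrsim\mu_k(E_k(1))\gtrsim1$. Thus (12) gives $\langle|u_k-h|\rangle_{B_k}\to0$, which contradicts (9). ∎

### 4.3 Completion of the proof

We use Christ's dyadic cubes [Ch] on $(E,d,\mu)$, with top cube $E$, and their maximal operator $M^d$. Each cube lies in a ball of comparable measure and has measure comparable to that of its parent.

For $v\in A_p$ write $v(S)=\int_Sv\,d\mu$. We use the following standard facts (see [HPR]), with constants controlled by the $A_p$ constant.

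* For some $\theta>0$, we have $v\in L^{1+\theta}(\mu)$, and $v(S)/v(Q)\lesssim(\mu(S)/\mu(Q))^\theta$ for every subset $S$ of a cube $Q$.
* For some $q\in(1,p)$, the operator $M_q$ is bounded on $L^p(v\,d\mu)$.

We also need a form of the Fefferman–Stein inequality. Let $\Phi$ be continuous and increasing, with $\Phi(0)=0$ and $\Phi(2s)\le2^p\Phi(s)$. For continuous $u\in L^1(\mu)$ put $u^*=u^\#+\langle|u|\rangle_E$. Then
$$\int\Phi(|u|)\,v\,d\mu\lesssim\int\Phi(u^*)\,v\,d\mu,\tag{17}$$
with a constant independent of $\Phi$.

To prove (17), we first show that for $\lambda>0$ and $0<\gamma<1$,
$$v\{M^du>2\lambda,\ u^*\le\gamma\lambda\}\lesssim\gamma^\theta\,v\{M^du>\lambda\}.\tag{18}$$
The set on the left is empty if $\lambda<\langle|u|\rangle_E$. Otherwise let $Q$ be a maximal cube with $\langle|u|\rangle_Q>\lambda$, and let $\hat Q$ be its parent. On $Q$, the inequality $M^du>2\lambda$ implies $M^d\big((u-\langle u\rangle_{\hat Q})1_Q\big)>\lambda$. The latter holds on a set of $\mu$-measure $\lesssim\lambda^{-1}\mu(Q)\inf_Qu^\#$. Summing over the cubes $Q$ that meet $\{u^*\le\gamma\lambda\}$ gives (18).

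Integrating (18) against $d\Phi(\lambda)$ over $(0,L)$ gives
$$2^{-p}I_L\le C\gamma^\theta I_L+\int\Phi(u^*/\gamma)\,v\,d\mu,\qquad I_L:=\int\Phi(\min(M^du,L))\,v\,d\mu<\infty.$$
Fix $\gamma$ small and let $L\to\infty$. Since $|u|\le M^du$ almost everywhere, (17) follows.

**The case $v=1$.** Let $p>2$, $f\in L^p(\mu)$ and $u=P_\mu f$. Take $q=3/2$ and $\Phi(s)=s^2\min(s,L)^{p-2}$. Then $\int\Phi(|u|)\,d\mu<\infty$, because $u\in L^2(\mu)$. Uniformly in $L$, we have
$$\mu\{M_qu>\lambda\}\lesssim\lambda^{-q}\int_{|u|>\lambda/2}|u|^q\,d\mu,\qquad\int_0^{2s}\lambda^{-q}\,d\Phi(\lambda)\lesssim s^{-q}\Phi(s).$$
Together these give $\int\Phi(M_qu)\,d\mu\lesssim\int\Phi(|u|)\,d\mu$. Also $\langle|u|\rangle_E\lesssim\|f\|_{L^2(\mu)}\lesssim\|f\|_{L^p(\mu)}$. For $\eta<1$, Proposition 4 and (17) therefore yield
$$\int\Phi(|u|)\,d\mu\le C\eta^2\int\Phi(|u|)\,d\mu+C_\eta\|f\|_{L^p(\mu)}^p.$$
Here $C$ is independent of $\eta$ and $L$, and $C_\eta$ is independent of $L$. Choose $\eta$ small, absorb the first term, and let $L\to\infty$. This proves boundedness for $p>2$. Duality gives $1<p<2$.

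**General $v\in A_p$.** By truncation it suffices to treat bounded $f$. Then $u=P_\mu f$ lies in every $L^s(\mu)$ with $s<\infty$, so $u\in L^p(v\,d\mu)$.

Choose $q>1$ such that $M_q$ is bounded on $L^p(v\,d\mu)$. By the unweighted case, $\langle|u|\rangle_E\lesssim\|f\|_{L^q(\mu)}\lesssim M_qf$ at every point. Proposition 4 and (17), with $\Phi(s)=s^p$, give
$$\|u\|_{L^p(v\,d\mu)}\le C\eta\|u\|_{L^p(v\,d\mu)}+C_\eta\|f\|_{L^p(v\,d\mu)}.$$
Taking $\eta$ small proves Theorem C. ∎

## 5. Proof of Theorem B in class I

Let $K_\mu$ be the kernel of $P_\mu$. By Lemma 1(b) and the Hahn–Banach theorem, there is a function $f_w$ supported in $W_w$, with $|f_w|\lesssim1/\mu(W_w)$, such that $h(w)=\int h\bar f_w\,d\mu$ for all holomorphic $h\in L^2(\mu)$. Thus $P_\mu f_w=K_\mu(\cdot,w)$.

Fix $z\in E$ and put $\varphi=1_{W_z}/\mu(W_z)$. We claim that $M\varphi(x)\approx1/\mathcal V(z,x)$. The lower bound follows by averaging over $B(z,Ct(z,x))$. If $d(z,x)\lesssim\delta(z)$, the upper bound follows from $\varphi\le1/\mu(W_z)$. Otherwise, any ball containing $x$ and meeting $W_z$ has radius $\gtrsim t(z,x)$, and so has measure $\gtrsim\mathcal V(z,x)$.

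Let $0<\sigma<1$, $p=1+\sigma$ and $v=(M\varphi)^{1-\sigma}$. By the Coifman–Rochberg theorem [CR], which holds in spaces of homogeneous type, $v\in A_1\subset A_p$ with a constant independent of $z$. We have $v\approx\mu(W_z)^{\sigma-1}$ on $W_z$ and $v\approx\mathcal V(z,w)^{\sigma-1}$ on $W_w$. By Lemma 1(b) and Theorem C,
$$\mu(W_z)^\sigma|K_\mu(z,w)|^p\lesssim\int|P_\mu f_w|^pv\,d\mu\lesssim\int|f_w|^pv\,d\mu\lesssim\frac{\mathcal V(z,w)^{\sigma-1}}{\mu(W_w)^{\sigma}}.$$
Rearranging and using doubling, we get
$$\big(\mathcal V(z,w)|K_\mu(z,w)|\big)^p\lesssim\Big(\frac{\mathcal V(z,w)^2}{\mu(W_z)\mu(W_w)}\Big)^\sigma\lesssim\Big(\frac{t(z,w)^2}{\delta(z)\delta(w)}\Big)^{\kappa\sigma},$$
where $\kappa$ is independent of $\sigma$. Hence $|K_\mu|\le C_\varepsilon S_\varepsilon$ for every $\varepsilon>0$.

It remains to check that
$$K_D(\pi z,\pi w)=\sum_gK_\mu(z,gw).$$
Since $\mu$ is $G$-invariant, the right side is invariant and holomorphic in $z$. So it equals $k_w(\pi z)$ for some $k_w\in A^2(D)$. For $F\in A^2(D)$,
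$$|G|\int_DF\,\overline{k_w}\,dV=\int_E(F\circ\pi)\,\overline{k_w\circ\pi}\,d\mu=|G|\,F(\pi w).$$
Thus $k_w=K_D(\cdot,\pi w)$, and (2) follows. ∎

## 6. Proof of Theorem A

Write $S_\varepsilon f(z)=\int_ES_\varepsilon(z,w)f(w)\,d\mu(w)$. The measure $\mu$ is $G$-invariant, and its push-forward under $\pi$ is $|G|\,dV$. So (2) gives
$$(P_D^+F)\circ\pi\lesssim S_\varepsilon(F\circ\pi)\qquad(F\ge0).$$
For parts 1 and 2 it therefore suffices to bound $S_\varepsilon$ on $(E,\mu)$.

### Part 1

We show that $S_\varepsilon$ is bounded on $L^p(\mu)$ when $0\le\varepsilon<\min(1/p,1/p')$. Multiplication by $|J|^{2/p}$ is an isometry from $L^p(\mu)$ onto $L^p(E)$. By (7), it is enough to bound on $L^p(E)$ the operator with kernel
$$k(z,w)=\frac1{|T(z,t(z,w))|}\Big(\frac{t(z,w)^2}{\delta(z)\delta(w)}\Big)^\varepsilon\approx k(w,z).$$

For $\delta(z)\le r\lesssim1$ and $0<s<r$ we claim that
$$|\{w\in T(z,r):\delta(w)<s\}|\lesssim(s/r)\,|T(z,r)|.\tag{19}$$
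We may assume that $s/r$ is small, so that the set on the left is covered by the patches. Let $Z$ be its part in one patch. For a large fixed $C$, the translates $Z+jCs\nu$, with $j$ an integer and $0\le jCs\le cr$, are pairwise disjoint. By (G1) they lie in $T(z,C'r)$. This proves (19).

It follows that $\int_{T(z,r)}\delta^{-\gamma}\,dV\lesssim r^{-\gamma}|T(z,r)|$ for $0\le\gamma<1$. Split $E$ into the sets where $t(z,\cdot)\approx2^j\delta(z)$, $j\geq0$. For $\varepsilon<\tau<1-\varepsilon$ we obtain
$$\int_Ek(z,w)\,\delta(w)^{-\tau}\,dV(w)\lesssim\delta(z)^{-\varepsilon}\sum_{j\ge0}(2^j\delta(z))^{\varepsilon-\tau}\lesssim\delta(z)^{-\tau}.$$
Apply this with $\tau=1/p$ and $\tau=1/p'$. Schur's test with the function $\delta^{-1/(pp')}$ completes the proof.

### Part 2

We use a weak maximum principle argument from potential theory; compare [QV]. Let $0\le f\in L^1(\mu)$ and $Z=\{S_0f>\lambda\}$, and assume $\mu(Z)>0$.

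Since $S_0$ is bounded on $L^2(\mu)$, we have $\int_ZS_01_Z\,d\mu\le C\mu(Z)$. Hence the set $Z'=\{z\in Z:S_01_Z(z)\le2C\}$ satisfies $\mu(Z')\ge\mu(Z)/2$.

Given $z\in E$, choose $z'\in Z'$ with $t(z,z')\le2\inf_{Z'}t(z,\cdot)$. For $w\in Z'$, (G1) gives $t(z',w)\lesssim t(z,w)$. Therefore
$$\mathcal V(z',w)\approx\mathcal V(w,z')\lesssim\mathcal V(w,z)\approx\mathcal V(z,w).$$
Thus $S_01_{Z'}(z)\lesssim S_01_{Z'}(z')\le2C$ for every $z\in E$. Consequently
$$\lambda\mu(Z)\le2\int_{Z'}S_0f\,d\mu\approx\int_Ef\,S_01_{Z'}\,d\mu\lesssim\|f\|_{L^1(\mu)}.$$

### Part 3

By duality, boundedness on $L^1$ or on $L^\infty$ would imply $\sup_{\xi\in D}\int_D|K_D(\cdot,\xi)|\,dV<\infty$. Assume this.

Let $\zeta\in bE$ have maximal Euclidean norm, and let $z_k\in E$ tend to $\zeta$. Put $h_k(w)=K_D(\pi w,\pi z_k)/|G|$. A subsequence of the measures $h_k\,d\mu$ converges weak-$*$ to a complex measure $\sigma$ on $\overline E$. By the reproducing property, $\int\bar\phi\,d\sigma=\overline{\phi(\zeta)}$ for every invariant polynomial $\phi$.

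The invariant polynomials
$$\phi_N(w)=\sum_{\xi\in G\zeta}\Big(\frac12+\frac{\langle w,\xi\rangle}{2|\xi|^2}\Big)^N$$
converge boundedly on $\overline E$ to the indicator of the orbit $G\zeta$. So $\sigma(G\zeta)=1$.

On the other hand, let $\mathcal L=\sum_j\bar w_j\partial_{\bar w_j}+n+m$. Since $J$ is homogeneous of degree $m$,
$$(\mathcal L\psi)\,h_k|J|^2=\sum_j\partial_{\bar w_j}\big(\bar w_j\psi h_k|J|^2\big).$$
Hence $\int(\mathcal L\psi)h_k\,d\mu=0$ for $\psi\in C_c^1(E)$. The same holds for every $\psi\in C^1(\overline E)$ vanishing on $bE$. Indeed, cutting such a $\psi$ off near $bE$ keeps its gradient bounded, so dominated convergence applies. In the limit, $\int\mathcal L\psi\,d\sigma=0$.

Fix $\xi\in G\zeta$. Take $\psi(w)=\rho(w)\chi((w-\xi)/\epsilon)$, where $\rho$ is a defining function and $\chi$ is a bump function with $\chi(0)=1$. As $\epsilon\to0$, the function $\mathcal L\psi$ converges boundedly to
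$$\Big(\sum_j\bar\xi_j\rho_{\bar j}(\xi)\Big)1_{\{\xi\}}.$$
The coefficient is nonzero, because $\xi$ has maximal norm and so the normal at $\xi$ is parallel to $\xi$. Thus $\sigma(\{\xi\})=0$ for every $\xi\in G\zeta$. This contradicts $\sigma(G\zeta)=1$. ∎
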